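\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\dtau}{\,\mathrm d\tau}
\allowdisplaybreaks
\title[Scalar curvature rigidity on Einstein products]{Rigidity of conformal metrics with constant scalar curvature on products of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
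\begin{abstract}
Let $M^m$ and $N^k$ be closed connected Einstein manifolds, with $M$ of
positive scalar curvature. We show that a metric of constant scalar curvature
conformal to the product has a conformal factor independent of $M$. This holds
in all dimensions if $N$ is a circle or the product is special. It also holds
for large $m$ if $k/m$ is bounded and the ratio of the Einstein constant of $N$
to that of $M$ stays in a compact subset of $(-\infty,1)$. The proof rests on an
Obata-type identity along the geodesics of an auxiliary metric.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^m,g_M)$ and $(N^k,g_N)$ be closed Einstein manifolds, and let
$g_0=g_M+g_N$. If the two Einstein constants agree, then $g_0$ is Einstein, and
Obata's theorem~\cite{Obata} determines all metrics of constant scalar
curvature conformal to it.

If the constants differ, there may be many such metrics.
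Kobayashi~\cite{Kobayashi} and Schoen~\cite{Schoen} analyzed
$\mathbb S^m\times\mathbb S^1$, where the symmetry theorem of
Caffarelli--Gidas--Spruck~\cite{CGS} shows that every conformal factor is a
function on the circle. Multiplicity results for other products are due to
de Lima--Piccione--Zedda~\cite{LPZ} and Henry--Petean~\cite{HP}. On
$\mathbb S^m\times\mathbb S^m$, Petean and Barrantes Gonz\'alez~\cite{PB} found
sign-changing solutions of the Yamabe equation that depend on both variables.

The counterpart of Obata's theorem would say that a \emph{positive} solution
depends on one factor only. Akutagawa--Florit--Petean~\cite{AFP} and
Petean~\cite{Petean} raised this question for Yamabe minimizers. In this paper we
study it for all solutions. To our knowledge, it was open even for
$M\times\mathbb S^1$ with $M$ a general positive Einstein manifold. Theorem~A
settles that case, and it answers the question for a large class of products in
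high dimensions. No minimality, symmetry, or conformal flatness is assumed.

We write $n=m+k$, with $m\ge2$ and $k\ge1$, and normalize by
\begin{equation}\label{eq:norm}
 \Ric_{g_M}=(m-1)g_M,\qquad \Ric_{g_N}=\nu g_N.
\end{equation}

\begin{maintheorem}\label{thm:main}
For each $L>1$ there is an integer $m_0(L)$ with the following property. Let $M$
and $N$ be closed connected manifolds satisfying \eqref{eq:norm} and one of the
conditions
\begin{enumerate}
\item[(i)] $\nu=-(k-1)$;
\item[(ii)] $m\ge m_0(L)$, $\ k\le Lm$, and
$-L\le\dfrac{\nu}{m-1}\le1-\dfrac1L$.
\end{enumerate}
If $\varphi$ is smooth and $g=e^{-2\varphi}g_0$ has constant scalar curvature,
then $\varphi$ is a function on $N$ alone.
\end{maintheorem}

Condition (i) holds for the special Einstein products of
Gover--Leitner~\cite{GL}, and it holds whenever $N$ is a circle. In the latter
case $v=e^{-(n-2)\varphi/2}$ solves, after scaling,
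\[
 -v''+\frac{(n-2)^2}{4}v=v^{\frac{n+2}{n-2}},
\]
whatever $M$ is. The description of the round case in \cite{Schoen} therefore
carries over to every $M$. In particular, the product is the only metric of
constant scalar curvature in its conformal class, up to scale, exactly when the
circle has length at most $2\pi/\sqrt{m-1}$.

Condition (ii) covers Ricci-flat factors $N$. It also covers two round spheres of
large and comparable dimensions whose Einstein constants have ratio bounded away
from one. Since Yamabe minimizers exist~\cite{LP}, either condition gives
\[
 Y(M\times N,[g_0])
 =\left(\frac{\Vol(M)}{\Vol(\mathbb S^m)}\right)^{2/n}
  Y(\mathbb S^m\times N,[g_{\mathbb S^m}+g_N]).
\]
We do not settle the question for every product. Apart from (i), we leave open
small $m$, $k$ much larger than $m$, and nearly equal Einstein constants. We have
not computed $m_0(L)$.

Among related results, Petean~\cite{Petean} computed the Yamabe constant of
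$M\times\mathbb R$ by symmetrization; see also Sung~\cite{Sung}.
Dolbeault--Esteban--Loss~\cite{DEL} proved symmetry of finite-energy solutions of
subcritical equations on $M\times\mathbb R$. Petean--Ruiz~\cite{PR} checked
numerically, in low dimensions, the stability of the $M$-independent solution on
$M\times\mathbb R^k$.

The main difficulty is that the trace-free Ricci tensor of $g_0$ contributes an
indefinite term to Obata's identity. Our argument resembles in outline the strategy used by
Lin--Wu~\cite{LW}, after V\'etois~\cite{Vetois}, for the sixth-order
$Q$-curvature. They correct the flux of an Obata identity until the terms
involving the Weyl tensor cancel and the remainder is coercive, and they obtain
the required signs from an auxiliary metric and a first-contact argument.

In our setting the auxiliary metric has one more dimension, and the identity is
integrated along one of its geodesics. Under (i), it is the Poincar\'e--Einstein
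metric of \cite{GL}. Under (ii), it has the doubly warped form of B\"ohm's
metrics~\cite{Bohm} but is in general not Einstein, and a corrected trace removes
the leading error. The contact argument is a form of the method of moving
spheres~\cite{CGS,LZ}, in which reflections are replaced by a two-point maximum
principle in the manner of Andrews--Clutterbuck~\cite{AC}. Riccati comparison
along geodesics is a standard way to relate a Poincar\'e--Einstein metric to the
scalar curvature of its boundary; see Cai--Galloway~\cite{CG}.

In Section~\ref{sec:obata} we state the identity and derive Theorem~A from it.
Section~\ref{sec:prelim} describes the auxiliary metric, and
Section~\ref{sec:index} provides the functions to which the identity is applied.
The identity is obtained in Section~\ref{sec:construction}, and its remainder is
estimated in Section~\ref{sec:coercive}.

\section{The Obata identity and its consequence}\label{sec:obata}

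We assume (i) or (ii) from now on. The operators $\nabla_0$ and $\Delta_0$ are
those of $g_0$. The scalar curvature of $e^{-2\phi}g_0$ is $2(n-1)J[\phi]$, where
\begin{equation}\label{eq:J}
 J[\phi]=e^{2\phi}\left(\Delta_0\phi-\frac{n-2}{2}|\nabla_0\phi|_{g_0}^2
 +J_0\right),\qquad J_0=\frac{m(m-1)+k\nu}{2(n-1)}.
\end{equation}
Put
\[
 \alpha=\frac{m-\nu}{n-1},\qquad \kappa=1-\alpha.
\]
Then $2J_0=m-k\alpha$, and (i) says that $\kappa=0$.

\subsection{The identity along geodesics}
For a function $\eta(s)$ of $s\ge0$, set
\begin{equation}\label{eq:srho}
 s_1=s,\qquad s_2=s+\alpha-\eta,\qquad
 \rho_1=1+s-k\eta,\qquad \rho_2=s+(m-1)\eta.
\end{equation}
We take $\eta$ to be the solution of
\begin{equation}\label{eq:ode}
 2s_1\rho_1\eta_s=s_1\rho_1-s_2\rho_2,\qquad \eta(0)=0,
\end{equation}
that is analytic at $s=0$; see Lemma~\ref{lem:ode}. Define $a(t)$ and $b(t)$ by
\begin{equation}\label{eq:ab}
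 s=a^2,\qquad a'=\sqrt{\rho_1},\qquad a(0)=0,\qquad b=\sqrt{s_2}.
\end{equation}
The auxiliary metric is
\[
 G=dt^2+a^2g_M+b^2g_N\qquad\text{on}\quad\X=(0,\infty)\times M\times N.
\]
If $M$ is the round sphere, we add the \emph{axis} $\{t=0\}$, across which $G$ is
smooth. If $\kappa=0$, then $\eta=0$, $a=\sinh t$, and $b=\cosh t$. Unmarked norms
and covariant derivatives refer to $G$. A prime denotes $d/dt$, and a dot denotes
the derivative along a geodesic.

Let $\gamma:[-\ell,\ell]\to\X$, with $\ell>0$, be a unit-speed geodesic whose
endpoints lie on the same slice $\{t=t_*\}$, where $t_*>0$. Let $f$ be a smooth
function near $\gamma$ such that
\begin{equation}\label{eq:eikonal}
 |\nabla f|=1,\qquad f(\gamma(\tau))=\tau.
\end{equation}
Along $\gamma$, define
\[
 Z=\nabla^2f-G+df\otimes df,\qquad
 \mathcal J=J[f(t,\cdot)],\qquad P=a(t_*)^2-a(t)^2.
\]
We will see that $P>0$ on $(-\ell,\ell)$. When $\kappa=0$, the $g_0$-trace-free
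part of the restriction of $Z$ to a slice is the trace-free Schouten tensor of
$e^{-2f}g_0$, which is the tensor in Obata's argument.

\begin{maintheorem}[Obata identity for products]\label{thm:obata}
The functions $T$ and $F$ defined in \eqref{eq:T} and \eqref{eq:F} satisfy
\begin{equation}\label{eq:identity}
 \frac{d}{d\tau}\bigl(\mathcal J+e^{2\tau}PT\bigr)=-e^{2\tau}F
\end{equation}
off the axis. There is a constant $c>0$ such that
\begin{equation}\label{eq:integral}
 \mathcal J(-\ell)-\mathcal J(\ell)=\int_{-\ell}^{\ell}e^{2\tau}F\dtau
 \ge c\int_{-\ell}^{\ell}e^{2\tau}P
 \left(|Z|^2+\frac{\kappa^2}{(1+s)^2}\right)\dtau.
\end{equation}
\end{maintheorem}

\subsection{Deduction of the rigidity theorem}
For $X,Y\in M\times N$, let $d_t(X,Y)$ be the $G$-distance from $(t,X)$ to
$(t,Y)$. Write $\Lip_t\phi$ for the Lipschitz constant of $\phi$ with respect to
$d_t$. Besides Theorem~B, we use the properties of $d_t$ in Lemma~\ref{lem:dist}
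and the extension result in Proposition~\ref{prop:extend}.

\begin{proof}[Proof of Theorem~A]
Let $J[\varphi]\equiv\Lambda$. If $X$ and $Y$ have the same $N$-component, then
$d_t(X,Y)\le2t$. It is therefore enough to show that $\Lip_t\varphi\le1$ for all
$t>0$.

Suppose that $\Lip_{t_1}\varphi>1$. By Lemma~\ref{lem:dist}(b), there is
$t_2>t_1$ with $\Lip_{t_2}\varphi<1$, and $d_{g_0}\le Cd_t$ for $t\in[t_1,t_2]$.
Let $Y_0$ be a maximum point of $\varphi$.

\smallskip\noindent\textit{A contact pair ending at $Y_0$.}
Let $B$ be a ball about $Y_0$. The linearization of $J$ at $\varphi$ is the
self-adjoint operator $\Delta_g+2\Lambda$. By unique
continuation~\cite{Aronszajn}, no nonzero element of its kernel vanishes on $B$.
We can thus alter $\varphi$ inside $B$ to make it orthogonal to the kernel. Hence
there is a smooth function $\chi$ with
\[
 (\Delta_g+2\Lambda)\chi=\varphi\qquad\text{outside }B.
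\]
Put $\phi=\varphi+\varepsilon\chi$. The constants below may depend on $\chi$, but
not on $\varepsilon$.

For small $\varepsilon>0$ we have $\Lip_{t_1}\phi>1>\Lip_{t_2}\phi$. By
Lemma~\ref{lem:dist}(c), some $t\in[t_1,t_2]$ satisfies
$1<\Lip_t\phi<1+\varepsilon^2$. The function $\phi(Y)-\phi(X)-d_t(X,Y)$ then has a
positive maximum $\varsigma$, attained at a pair $X\ne Y$. With $2\ell=d_t(X,Y)$,
we have $\varsigma<2\varepsilon^2\ell$. Proposition~\ref{prop:extend} and
\eqref{eq:integral} give
\[
 e^{2\ell-2\phi(Y)}J[\phi](Y)\le\mathcal J(\ell)\le\mathcal J(-\ell)
 =e^{-2\ell-2\phi(X)}J[\phi](X).
\]
Equivalently, $e^{-\varsigma}J[\phi](Y)\le e^{\varsigma}J[\phi](X)$. Thus
\begin{equation}\label{eq:upper}
 J[\phi](Y)-J[\phi](X)\le C\varepsilon^2\ell.
\end{equation}
On the other hand,
$J[\phi]=\Lambda+\varepsilon(\Delta_g+2\Lambda)\chi+O(\varepsilon^2)$ in $C^1$. If
neither $X$ nor $Y$ lies in $B$, this gives
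\[
 J[\phi](Y)-J[\phi](X)
 \ge\varepsilon\bigl(\varphi(Y)-\varphi(X)\bigr)-C\varepsilon^2\ell
 \ge2\varepsilon\ell-C\varepsilon^2\ell,
\]
which contradicts \eqref{eq:upper} for small $\varepsilon$. So one of the two
points lies in $B$.

Now shrink $B$ to $Y_0$, choosing $\varepsilon$ so that $\varepsilon\to0$ and
$\varepsilon\|\chi\|_{C^1}\to0$. At the point lying in $B$ we have
$|d\phi|_{g_0}\to0$. By Proposition~\ref{prop:extend} and
Lemma~\ref{lem:dist}(d), eventually $2\ell\ge t_1$. A subsequence converges to
some $t\in[t_1,t_2]$ and a pair $X,Y$ with
\[
 \Lip_t\varphi\le1,\qquad \varphi(Y)-\varphi(X)=d_t(X,Y)\ge t_1.
\]
One of these points is $Y_0$, and it must be $Y$.

\smallskip\noindent\textit{The equality case.}
Apply Proposition~\ref{prop:extend} to $\varphi$ and this pair. The function
$f(t,\cdot)-\varphi$ takes the same value at $X$ and at $Y$. Since $J[\varphi]$ is
constant,
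\[
 \mathcal J(-\ell)-\mathcal J(\ell)=-e^{2\ell}\Delta_0(f-\varphi)(Y)\le0.
\]
By \eqref{eq:integral}, we must have $\kappa=0$, $Z\equiv0$, and
$\nabla_0^2f=\nabla_0^2\varphi$ at $Y$. Since $d\varphi(Y)=0$, we have
$\dot\gamma(\ell)=\partial_t$. For a $g_N$-unit vector $e$, formula
\eqref{eq:slice} now yields
\[
 \nabla_0^2\varphi(e,e)=\cosh^2t-\sinh t\cosh t>0.
\]
This is impossible at a maximum point.
\end{proof}

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{The auxiliary metric}
Set
\begin{gather*}
 u=\eta_s,\qquad x_1=aa',\qquad x_2=bb'=(1-u)x_1,\\
 \zeta=\frac{\rho_1}{s_2}-1=\frac{\kappa-(k-1)\eta}{s_2},\qquad
 \beta=\frac{u^2x_1^2}{s_2},\qquad \delta=\frac{|\kappa|}{1+s}.
\end{gather*}
Equation \eqref{eq:ode} says that $s_2\rho_2=(1-2u)x_1^2$. Therefore
\begin{equation}\label{eq:speeds}
 a'^2=\frac{x_1^2}{s_1}=\rho_1,\qquad b'^2=\frac{x_2^2}{s_2}=\rho_2+\beta.
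\end{equation}
Under (i), the functions $u,\zeta,\beta,\delta$ all vanish. Under (ii), the
positive constants $c,C$, and those implied by $\asymp$ and $O(\cdot)$, depend only
on $L$. We enlarge $m_0(L)$ finitely many times.

\begin{lemma}\label{lem:ode}
Assume \textup{(ii)}. Equation \eqref{eq:ode} has a solution on $[0,\infty)$ that
is analytic at $0$. It satisfies
\begin{gather}
 s_2\asymp\rho_1\asymp1+s\asymp e^{2t},\qquad a'\asymp b,\qquad b'\asymp a,
 \label{eq:size}\\
 |\zeta|\asymp\delta,\qquad |\zeta'|\le C\delta,\qquad
 |u|+|u'|\le\frac{C\delta}{m},\qquad
 |\beta_s|+|(\beta_s)'|+\frac{\beta}{s_2}\le\frac{C\delta^2}{m^2}.
 \label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
By (ii), we have $\alpha\asymp1$, $\frac{m-1}{n-2}\ge c$, and
$\frac{k-1}{n-2}\le1-c$. The right side of \eqref{eq:ode} equals
$s(\kappa-(n-2)\eta)-(m-1)\eta(\alpha-\eta)$. Put $\lambda=\frac{s}{1+s}$ and
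$\eta=\frac{\kappa}{n-2}h(\lambda)$. It suffices to solve
\begin{equation}\label{eq:h}
 \frac{2\lambda(1-\lambda)}{n-2}h_\lambda=\Phi(\lambda,h):=
 \frac{\lambda(1-h)-\frac{m-1}{n-2}(1-\lambda)h
 \left(\alpha-\frac{\kappa h}{n-2}\right)}{1-Kh},
\end{equation}
where $K=\frac{k\kappa}{n-2}(1-\lambda)$.

On $[0,1]^2$ we have $1-Kh\ge\min\{1,\alpha\}$, because $k\le n-2$. Hence $\Phi$ is
bounded in $C^3$ there, and
\[
 (1-Kh)^2\Phi_h=-\lambda(1-K)-\frac{m-1}{n-2}\alpha(1-\lambda)+O(1/m)\le-c.
\]
The Briot--Bouquet theorem~\cite[\S11.1]{Hille} states that an analytic equation
$\lambda h_\lambda=H(\lambda,h)$ with $H(0,0)=0$ has a unique analytic solution
vanishing at $0$, unless $H_h(0,0)$ is a positive integer. It applies to
\eqref{eq:h}, and the solution has $h_\lambda(0)>0$. Since
$\Phi(\lambda,0)>0>\Phi(\lambda,1)$ for $0<\lambda<1$, it extends to $[0,1)$ with
$0\le h\le1$.

Let $1\le j\le3$, and suppose that the derivatives of $h$ of order less than $j$
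are $O(1)$. Differentiating \eqref{eq:h} $j$ times gives
\[
 \frac{2\lambda(1-\lambda)}{n-2}h^{(j+1)}
 =\bigl(\Phi_h+O(1/m)\bigr)h^{(j)}+O(1).
\]
Thus $h^{(j)}(0)=O(1)$, and $|h^{(j)}|$ decreases wherever it exceeds a fixed
constant. By induction, $\|h\|_{C^3}\le C$.

We have
\[
 u=(1-\lambda)^2\eta_\lambda,\qquad
 \zeta=\frac{\kappa}{s_2}\left(1-\frac{k-1}{n-2}h\right),\qquad
 \beta=(1+\zeta)\lambda(1-\lambda)^3\eta_\lambda^2.
\]
Also $\rho_1=(1+s)(1-Kh)$, $\lambda_s=(1-\lambda)^2$, and
$0\le\lambda'\le C(1-\lambda)$. These formulas give every assertion except
$1+s\asymp e^{2t}$. That one follows by integrating
\[
 \frac{dt}{da}=\rho_1^{-1/2}=(1+a^2)^{-1/2}+O\bigl((1+a^2)^{-3/2}\bigr).
 \qedhere
\]
\end{proof}

In both cases $a$ and $b$ increase to infinity. Near $t=0$ they are analytic, with
$a$ odd, $a'(0)=1$, and $b$ even. Consequently,
\[
 G_3=dt^2+a^2d\theta^2+b^2dr^2
\]
is a smooth complete metric on $\mathbb R^3$ in cylindrical coordinates.

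\subsection{Geodesics and distances}
A geodesic $\gamma$ of $G$ projects into unit-speed geodesics $\gamma_M$ and
$\gamma_N$ of the factors. If a projection is constant, we choose any geodesic
through it. Thus $\gamma$ lies in the image of the totally geodesic isometric
immersion
\begin{equation}\label{eq:immersion}
 (t,\theta,r)\longmapsto(t,\gamma_M(\theta),\gamma_N(r))
\end{equation}
of the metric $G_3$.

Off the axis, choose a $g_0$-orthonormal frame $e_1,\dots,e_m\in TM$,
$e_{m+1},\dots,e_n\in TN$, parallel along the projection of $\gamma$, with
$e_m=\partial_\theta$ and $e_n=\partial_r$. Put
\[
 \psi=\dot t,\qquad p_i=\ip{\dot\gamma}{e_i},\qquad
 e_i^\perp=e_i-p_i\dot\gamma,\qquad
 \vartheta_1=\frac{p_m^2}{s_1},\qquad \vartheta_2=\frac{p_n^2}{s_2}.
\]
The $p_i$ are constant, and they vanish unless $i=m$ or $i=n$. Write
$|p|^2=p_m^2+p_n^2$. With $j=1$ for $i\le m$ and $j=2$ for $i>m$, we have
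\begin{equation}\label{eq:geodesic}
 \psi^2+\vartheta_1+\vartheta_2=1,\qquad
 \dot\psi=\vartheta_1\frac{a'}a+\vartheta_2\frac{b'}b,\qquad
 \dot e_i=\frac{x_j}{s_j}(\psi e_i-p_i\partial_t).
\end{equation}

In particular, $t$ is convex along $\gamma$. If the endpoints $\gamma(\pm\ell)$ lie
on one slice, then $t$ is even in $\tau$ and strictly increasing on $[0,\ell]$. So
$P>0$ on $(-\ell,\ell)$, and $\gamma$ can meet the axis only at $\tau=0$.

Let $\mathcal P$ be the two-dimensional normal bundle of $\gamma$ within
\eqref{eq:immersion}, and let $\mathcal N$ be spanned by $e_{m+1},\dots,e_{n-1}$.
Both are parallel along $\gamma$. We write $\tr_{\mathcal N}$ for the $G$-trace
over $\mathcal N$.

\begin{lemma}\label{lem:dist}
Let $t>0$ and $X\ne Y$.
\begin{enumerate}
\item[(a)] The distance $d_t(X,Y)$ is realized by a geodesic in $\X$.
\item[(b)] $d_t\ge\min\{t,\ a(t/2)d_{g_0},\ b(t/2)d_{g_0}\}$. If $X$ and $Y$ have
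the same $N$-component, then $d_t(X,Y)\le2t$.
\item[(c)] As $t'\to t$, the ratio $d_{t'}/d_t$ tends to $1$ uniformly.
\item[(d)] If $t\ge t_1$ and the geodesic in \textup{(a)} has
$|p|<\min\{a(t_1/2),b(t_1/2)\}$, then $d_t(X,Y)\ge t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in[0,\pi]$ and $r$ be the distances in $M$ and $N$ from the components
of $X$. The map $(t,\theta,r):\X\to(\mathbb R^3,G_3)$ is $1$-Lipschitz. Join the
images of $(t,X)$ and $(t,Y)$ by a minimizing geodesic.

If this geodesic misses the axis, the total variation of its angle is $\theta(Y)$.
Otherwise, rescaling the angle would shorten it. It then lifts to $\X$ by
\eqref{eq:immersion}. If it meets the axis, it lies in a plane containing the axis
and crosses the axis once. Then $\theta(Y)=\pi$, so $M$ is round by Cheng's
maximal diameter theorem~\cite{Cheng}, and the geodesic lifts again. This
proves~(a).

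For (b), a path either stays above the level $t/2$ or has length at least $t$. The
upper bound comes from paths that pass arbitrarily close to $t=0$.

Minimizing geodesics stay below the level of their endpoints. On bounded ranges of
$t$, the dilation $t\mapsto\mu t$ has bi-Lipschitz constant tending to $1$ as
$\mu\to1$. This gives (c).

In (d), equation \eqref{eq:geodesic} shows that $\psi\ne0$ above the level
$t_1/2$. The geodesic must therefore descend to that level before it turns.
\end{proof}

\subsection{Curvature formulas}
For $V\perp\dot\gamma$, put $\W V=R(V,\dot\gamma)\dot\gamma+V$. Thus $\W=0$ in
hyperbolic space. Define
\begin{gather*}
 w_{01}=1-\frac{a''}a,\qquad w_{02}=1-\frac{b''}b,\qquad
 w_{12}=1-\frac{a'b'}{ab},\\
 w_{11}=(m-1)\left(1+\frac{1-a'^2}{a^2}\right),\qquad
 w_{22}=k-1+\frac{\nu-(k-1)b'^2}{b^2}.
\end{gather*}
The curvature formulas for warped products give
\begin{align}
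 \tr\W={}&\psi^2(mw_{01}+kw_{02})+\vartheta_1(w_{01}+w_{11}+kw_{12})
 +\vartheta_2(w_{02}+mw_{12}+w_{22}),\notag\\
 \tr_{\mathcal N}\W={}&(k-1)(\psi^2w_{02}+\vartheta_1w_{12})+\vartheta_2w_{22}.
 \label{eq:traces}
\end{align}

\begin{lemma}\label{lem:curv}
Let $S=\tr\W-u\tr_{\mathcal N}\W$. Under \textup{(i)}, $S=0$. Under \textup{(ii)},
\begin{equation}\label{eq:curv}
 |S|\le\frac{C\delta^2}m,\qquad |w_{12}|\ge c\delta,\qquad
 \frac{a'}a|w_{12}-w_{02}|\le C\delta,\qquad
 \bigl|\W|_{\mathcal P}\bigr|+\bigl|\dot\W|_{\mathcal P}\bigr|\le C\delta.
\end{equation}
\end{lemma}

\begin{proof}
We have $a''/a=d(a'^2)/ds_1$ and $b''/b=d(b'^2)/ds_2$. Also,
$\rho_2/s=(1-2u)(1+\zeta)$ and $(k-1)\alpha+\nu=m\kappa$. With \eqref{eq:speeds},
these give
\begin{gather*}
 w_{01}=ku,\qquad w_{02}=-\frac{mu+\beta_s}{1-u},\qquad
 w_{12}=-\zeta+u(1+\zeta),\\
 w_{11}=k\bigl[(1-2u)(1+\zeta)-1\bigr],\qquad
 w_{22}=m\zeta-(k-1)\frac{\beta}{s_2}.
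\end{gather*}
Substitution in \eqref{eq:traces} yields
\begin{align}
 S={}&\psi^2(uw_{02}-k\beta_s)
 -\vartheta_1\bigl[\zeta u+(k-1)(1+\zeta)u^2\bigr]\notag\\
 &-\vartheta_2\left[\frac{mu^2+\beta_s}{1-u}
 +(k-1)(1-u)\frac\beta{s_2}\right].\label{eq:S}
\end{align}
The assertions about $S$ and $w_{12}$ follow from \eqref{eq:small}.

The functions $w_{01},w_{02},w_{12}$ and their $t$-derivatives are $O(\delta)$.
Consider the tensor
\begin{equation}\label{eq:E}
 E=w_{12}\,dt^2+w_{02}\,a^2d\theta^2+w_{01}\,b^2dr^2.
\end{equation}
A plane with unit normal $\mathbf n$ has $G_3$-sectional curvature
$E(\mathbf n,\mathbf n)-1$. Thus $G_3-E$ is the Einstein tensor of $G_3$, and the
contracted Bianchi identity reads
\[
 w_{12}'+\frac{a'}a(w_{12}-w_{02})+\frac{b'}b(w_{12}-w_{01})=0.
\]
Since $b'/b\le C$, this proves the third estimate. The components of $\nabla E$
are the three $t$-derivatives and the last two terms of this identity. Hence
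$|E|+|\nabla E|\le C\delta$, which proves the fourth estimate.
\end{proof}

The correction by $u\tr_{\mathcal N}\W$ is needed. Without it, the coefficient of
$\vartheta_1$ would be $-k\zeta u$, which is of order $\delta^2$ for bounded $s$
when $k\asymp m$.

\section{Positivity of the index form}\label{sec:index}

\begin{proposition}\label{prop:extend}
Let $\phi\in C^\infty(M\times N)$ and $t>0$. Suppose that a pair $X\ne Y$
maximizes $\phi(Y)-\phi(X)-d_t(X,Y)$. Let $\gamma:[-\ell,\ell]\to\X$ be a
minimizing geodesic from $(t,X)$ to $(t,Y)$. Then
$|p|=|d\phi(X)|_{g_0}=|d\phi(Y)|_{g_0}$. Moreover, \eqref{eq:eikonal} has a smooth
solution near $\gamma$ such that $f(t,\cdot)-\phi$ is constant near $X$ and has
zero gradient and nonnegative Hessian at $Y$.
\end{proposition}

\begin{proof}
By the first variation formula, $d\phi$ agrees with $\ip{\dot\gamma}{\cdot}$ on the
slice at both endpoints. This proves the first assertion.

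Since $\psi(\pm\ell)\ne0$, the slice is noncharacteristic at both endpoints. We can
therefore solve $|\nabla f|=1$ near $(t,X)$ and $|\nabla\tilde f|=1$ near $(t,Y)$,
with gradient $\dot\gamma$ at these points and with data
\[
 f(t,\cdot)=\phi-\phi(X)-\ell,\qquad \tilde f(t,\cdot)=\phi-\phi(Y)+\ell.
\]
Among nearby curves $\sigma$ with endpoints on the slice, $\gamma$ minimizes
\[
 \operatorname{length}(\sigma)+f(\sigma(-\ell))-\tilde f(\sigma(\ell)).
\]
The second variation depends only on the normal part $V$ of the variation field,
and equals
\[
 Q(V)=\int_{-\ell}^\ell\bigl(|\dot V|^2-\ip{R(V,\dot\gamma)\dot\gamma}V\bigr)\dtau
 +\nabla^2f(V,V)\big|_{-\ell}-\nabla^2\tilde f(V,V)\big|_{\ell}.
\]
By transversality, the endpoint values of $V$ are arbitrary. Thus $Q\ge0$ on all
continuous, piecewise smooth normal fields.

Let $V$ be a normal Jacobi field with $\dot V=\nabla_V\nabla f$ at $-\ell$. Suppose
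that $V(\tau_0)=0$ for some $\tau_0\in(-\ell,\ell]$, and extend $V$ by zero beyond
$\tau_0$. Then $Q(V)=0$, so $V$ lies in the kernel of $Q$. Pairing it with a field
that has an arbitrary value at $\tau_0$ gives $\dot V(\tau_0^-)=0$. Hence $V=0$.

The hypersurface $\{f=-\ell\}$ therefore has no focal point along $\gamma$. Its
normal exponential map extends $f$ smoothly to a neighborhood of the embedded arc
$\gamma$. For the same Jacobi fields, $V(\ell)$ is now arbitrary, and
\[
 0\le Q(V)=\nabla^2(f-\tilde f)(V,V)\big|_\ell.
\]
Both Hessians annihilate $\dot\gamma$, and $\nabla f=\nabla\tilde f$ at $(t,Y)$.
Restricting to the slice completes the proof.
\end{proof}

\section{Construction of the Obata identity}\label{sec:construction}

Let $\gamma$ and $f$ be as in Theorem~B. We regard $Z$ as a symmetric
endomorphism. It satisfies $Z\dot\gamma=0$ and, on the normal bundle, the Riccati
equation
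\begin{equation}\label{eq:riccati}
 \dot Z+2Z+Z^2+\W=0.
\end{equation}

\subsection{The variation of the scalar curvature}

\begin{lemma}\label{lem:Jdot}
Off the axis,
\begin{equation}\label{eq:slice}
 \nabla_0^2f(e_i,e_i)=\ip{Ze_i}{e_i}+s_j-p_i^2-\psi x_j,
\end{equation}
and
\begin{equation}\label{eq:Jdot}
 e^{-2\tau}\dot{\mathcal J}
 =(m\psi^2+\vartheta_1)\rho_1+(k\psi^2+\vartheta_2)\rho_2
 -\sum_{i=1}^n|Ze_i-\dot e_i|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i$ be the vector that is $G$-dual to
$e_i(f_t)\,dt+\nabla_0^2f(e_i,\cdot)$. The connection formulas for warped products
give $\nabla_{e_i}\nabla f=\xi_i+\dot e_i$. Thus
\begin{equation}\label{eq:xi}
 \xi_i=Ze_i+e_i^\perp-\dot e_i.
\end{equation}
Pairing with $e_i$ proves \eqref{eq:slice}. The right side of \eqref{eq:xi} is
normal to $\gamma$, so
\[
 \Delta_0f=\sum_i\ip{\xi_i}{e_i^\perp}.
\]

Apply $\frac12\Delta_0$ to
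$f_t^2+s_1^{-1}|\nabla_Mf|_{g_M}^2+s_2^{-1}|\nabla_Nf|_{g_N}^2=1$. Bochner's
formula and \eqref{eq:norm} give
\[
 \frac d{d\tau}\Delta_0f=-\sum_i|\xi_i|^2-(m-1)\vartheta_1-\nu\vartheta_2.
\]
The quantity $|\nabla_0f|_{g_0}=|p|$ is constant along $\gamma$. Differentiating
\eqref{eq:J} and completing the square, we obtain
\begin{align*}
 e^{-2\tau}\dot{\mathcal J}={}&-\sum_i|\xi_i-e_i^\perp|^2\\
 &+\sum_i|e_i^\perp|^2-(n-2)|p|^2+2J_0-(m-1)\vartheta_1-\nu\vartheta_2.
\end{align*}
Put $\rho_0=ms_1+ks_2+2J_0$. Since $|p|^2=s_1\vartheta_1+s_2\vartheta_2$, the
second line equals
\[
 \rho_0-\vartheta_1\bigl[(n-1)s_1+m-1\bigr]-\vartheta_2\bigl[(n-1)s_2+\nu\bigr].
\]
By \eqref{eq:srho} and $2J_0=m-k\alpha$,
\[
 \rho_0-(n-1)s_1-(m-1)=\rho_1,\qquad \rho_0-(n-1)s_2-\nu=\rho_2,\qquad
 \rho_0=m\rho_1+k\rho_2.
\]
Together with \eqref{eq:geodesic} and \eqref{eq:xi}, this proves \eqref{eq:Jdot}.
\end{proof}

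\subsection{The corrected trace}
Define
\begin{equation}\label{eq:T}
 T=\tr Z-u\tr_{\mathcal N}Z,\qquad U_i=Ze_i\quad(i<n),\qquad
 U_n=Ze_n+\frac u{1-u}\dot e_n,
\end{equation}
and
\begin{equation}\label{eq:F}
 F=\sum_{i=1}^n|U_i|^2+(k-1)\psi^2\beta
 +P\bigl(|Z|^2-u\tr_{\mathcal N}(Z^2)+\dot u\tr_{\mathcal N}Z+S\bigr).
\end{equation}

\begin{proposition}\label{prop:identity}
The functions $T$ and $F$ satisfy \eqref{eq:identity} and the equality in
\eqref{eq:integral}.
\end{proposition}

\begin{proof}
By \eqref{eq:geodesic} and \eqref{eq:speeds},
\begin{gather*}
 \sum_i|\dot e_i|^2=(m\psi^2+\vartheta_1)\rho_1
 +(k\psi^2+\vartheta_2)(\rho_2+\beta),\\
 \left|\frac u{1-u}\dot e_n\right|^2=(\psi^2+\vartheta_2)\beta.
\end{gather*}
Since $\sum_ip_ie_i/s_j=\dot\gamma-\psi\partial_t$ and $Z\dot\gamma=0$, we have
$\sum_ix_j^{-1}\ip{Ze_i}{\dot e_i}=\psi\tr Z$. Using $x_2=(1-u)x_1$, we find
\[
 \sum_i\ip{Ze_i}{\dot e_i}=x_1\psi T-\frac u{1-u}\ip{Ze_n}{\dot e_n}.
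\]
These three formulas turn \eqref{eq:Jdot} into
\begin{equation}\label{eq:Jdot2}
 e^{-2\tau}\dot{\mathcal J}=2x_1\psi T-\sum_i|U_i|^2-(k-1)\psi^2\beta.
\end{equation}
Because $\mathcal N$ is parallel, \eqref{eq:riccati} gives
\begin{equation}\label{eq:Tdot}
 \dot T+2T=-|Z|^2+u\tr_{\mathcal N}(Z^2)-\dot u\tr_{\mathcal N}Z-S.
\end{equation}
Finally, $\dot P=-2x_1\psi$, so $\dot PT$ cancels the first term of
\eqref{eq:Jdot2}. Equations \eqref{eq:Jdot2} and \eqref{eq:Tdot} now prove
\eqref{eq:identity}.

If $\gamma$ crosses the axis, then $x_1=x_2=0$ there. By \eqref{eq:slice},
$\mathcal J$ is continuous at the crossing. The function $PT$ is continuous as
well, and $F$ is bounded. We may therefore integrate \eqref{eq:identity} over
$[-\ell,\ell]$, and $P(\pm\ell)=0$ gives the equality in \eqref{eq:integral}.
\end{proof}

\section{Coercivity and proof of the Obata identity}\label{sec:coercive}

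Under (i), we have $F=\sum_i|Ze_i|^2+P|Z|^2$, and Theorem~B follows at once. In
the rest of this section we assume (ii) and $\kappa\ne0$.

We may suppose that $|u|\le\frac14$. Since
$|\dot u\tr_{\mathcal N}Z|\le\frac14|Z|^2+k\dot u^2$, Lemmas~\ref{lem:ode}
and~\ref{lem:curv} give
\begin{equation}\label{eq:Flower}
 F\ge\sum_i|U_i|^2+\frac12P|Z|^2-\frac CmP\delta^2.
\end{equation}
The curvature term in \eqref{eq:riccati} prevents $Z$ from remaining small on
$\mathcal P$. We use this to absorb the last term.

\begin{lemma}\label{lem:interval}
Let $c_1,C_1>0$ depend only on $L$. There are $r_0\in(0,1]$ and $c>0$ such that the
following holds for large $m$. Let
$I=[\sigma-r,\sigma+r]\subset[-\ell,\ell]$ with $0<r\le r_0$, and let $\delta_\sigma$
be the value of $\delta$ at $\gamma(\sigma)$. Suppose that a section $V$ of
$\mathcal P$ and a vector field $U$ along $\gamma|_I$ satisfy
\begin{gather*}
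 |V(\sigma)|=1,\qquad |\dot V|\le C_1,\qquad
 |\ip{\W V}V(\sigma)|\ge c_1\delta_\sigma,\\
 |U-ZV|\le\frac{C_1\delta_\sigma}m,\qquad
 |\ip{U-ZV}V|\le\frac{C_1r\delta_\sigma}m.
\end{gather*}
Then $\int_I|U|^2\dtau\ge cr^3\delta_\sigma^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:size}, $\delta\asymp\delta_\sigma$ on $I$. If $r_0$ is small, then
\eqref{eq:curv} shows that $|\ip{\W V}V|\ge\frac12c_1\delta_\sigma$ throughout $I$.
By \eqref{eq:riccati},
\[
 \frac d{d\tau}\ip{ZV}V=-\ip{\W V}V+2\ip{ZV}{\dot V-V}-|ZV|^2.
\]
Multiply by $r^2-(\tau-\sigma)^2$ and integrate by parts over $I$. The hypotheses
give
\[
 cr^3\delta_\sigma\le Cr\int_I|U|\dtau+Cr^2\int_I|U|^2\dtau
 +\frac{Cr^3\delta_\sigma}m.
\]
For large $m$, the last term can be absorbed on the left. Write
$\int_I|U|^2\dtau=r^3\Theta^2$ with $\Theta\ge0$. The Cauchy--Schwarz inequality
gives $c\delta_\sigma\le\Theta+\Theta^2$. Since $\delta_\sigma\le C$, we conclude
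that $\Theta\ge c\delta_\sigma$.
\end{proof}

\begin{proposition}\label{prop:coercive}
For large $m$,
\begin{equation}\label{eq:coercive}
 \int_{-\ell}^\ell e^{2\tau}\Bigl(\sum_i|U_i|^2+P|Z|^2\Bigr)\dtau
 \ge c\int_{-\ell}^\ell e^{2\tau}P\delta^2\dtau.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:interval} in two ways. In both, the constants $c_1,C_1$
will be independent of $r_0$.

\smallskip\noindent\textit{Short geodesics.}
Suppose that $\ell\le r_0$. The fields $e_m$ and $e_n$ are Killing fields of $G_3$.
Hence $e_m^\perp$ and $e_n^\perp$ are Jacobi fields in $\mathcal P$, with
derivatives $\dot e_m$ and $\dot e_n$. Put
\[
 q=|e_m^\perp(0)|^2+|e_n^\perp(0)|^2>0.
\]

If $\gamma(0)$ is off the axis, then $\psi(0)=0$. At $\tau=0$, \eqref{eq:geodesic}
and \eqref{eq:size} give
\[
 q=s_1\vartheta_2+s_2\vartheta_1,\qquad
 |\dot e_m|^2+|\dot e_n|^2=a'^2\vartheta_1+b'^2\vartheta_2\le Cq.
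\]
If $\gamma(0)$ is on the axis, the same bound holds. Indeed, there
$q=\alpha\psi(0^+)^2$, $|\dot e_m|=\psi(0^+)$, and $\dot e_n=0$.

The curvature of $G_3$ is bounded. By the Jacobi equation,
\[
 |e_i^\perp|+|\dot e_i|\le C\sqrt q,\qquad
 \left|\frac{d^2}{d\tau^2}|e_i^\perp|^2\right|\le Cq
 \qquad(i=m,n)
\]
on $[-\ell,\ell]$. The function $|e_i^\perp|^2=s_j-p_i^2$ is even. Therefore
\begin{equation}\label{eq:short}
 |\ip{\dot e_i}{e_i^\perp}|\le Cq\ell,\qquad P\le Cq\ell^2.
\end{equation}

Choose $i\in\{m,n\}$ with $|e_i^\perp(0)|^2\ge q/2$, and put
\[
 V=\frac{e_i^\perp}{|e_i^\perp(0)|},\qquad U=\frac{U_i}{|e_i^\perp(0)|}.
\]
At $\tau=0$ we have $\ip{\W V}V=w_{12}$. Off the axis, this holds because $V$ and
$\dot\gamma$ span the $(\theta,r)$-plane. On the axis, it holds because $i=n$ and
$w_{02}=w_{12}$.

By \eqref{eq:small}, \eqref{eq:curv}, \eqref{eq:T}, and \eqref{eq:short},
Lemma~\ref{lem:interval} applies on $[-\ell,\ell]$. It gives
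\[
 \int_{-\ell}^\ell|U_i|^2\dtau\ge cq\ell^3\delta_0^2
 \ge c\int_{-\ell}^\ell P\delta^2\dtau.
\]
Since $\ell\le1$, this proves \eqref{eq:coercive}.

\smallskip\noindent\textit{Long geodesics.}
Suppose that $\ell>r_0$, and put $r=r_0/3$. By \eqref{eq:size} and
\eqref{eq:curv}, there is $t_\circ\in(0,1]$, depending only on $L$, such that
\[
 |w_{02}-w_{12}|\le\tfrac12|w_{12}|\qquad\text{for }t\le t_\circ.
\]
Let $\sigma$ be the largest point of $[0,\ell-2r]$ at which $t\le t_\circ$. If there
is none, let $\sigma=0$.

There is a unit vector $V\in\mathcal P$ at $\gamma(\sigma)$ with
$|\ip{\W V}V|\ge\frac12|w_{12}|$. If $t(\sigma)>t_\circ$, then $\sigma=0$, and we
use the $(\theta,r)$-plane. If $t(\sigma)\le t_\circ$, we use a plane containing
$\dot\gamma$ and $e_n$. By \eqref{eq:E}, the resulting value lies between $w_{12}$
and $w_{02}$.

Extend $V$ by parallel transport, and apply Lemma~\ref{lem:interval} with $U=ZV$.
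Since $P\ge P(\sigma+r)$ on $[\sigma-r,\sigma+r]$, we obtain
\begin{equation}\label{eq:longlower}
 \int_{-\ell}^\ell e^{2\tau}P|Z|^2\dtau\ge ce^{2\sigma}P(\sigma+r)\delta_\sigma^2.
\end{equation}

It remains to bound the right side of \eqref{eq:coercive} by the same quantity.
Recall that $-\dot P=2x_1\psi$, that $x_1\asymp\sqrt{s(1+s)}$, and that $s$ and
$\psi$ are nondecreasing on $(0,\ell]$. Hence $|\dot P(\tau)|\le C|\dot P(\tau')|$
for $0<\tau\le\tau'$. Since $P(\ell)=0$ and $\ell-(\sigma+r)\ge r$, it follows that
\begin{equation}\label{eq:Pbound}
 P(\tau)\le C(1+|\tau-\sigma|)P(\sigma+r),\qquad 0\le\tau\le\ell.
\end{equation}

We also claim that
\begin{equation}\label{eq:deltabound}
 e^{2\tau}\delta^2\le Ce^{-2|\tau-\sigma|}e^{2\sigma}\delta_\sigma^2,
 \qquad 0\le\tau\le\ell.
\end{equation}
Here we use $\delta\asymp|\kappa|e^{-2t}$. For $0\le\tau<\sigma$ we have
$t\le t_\circ$, so the claim holds. It is also clear for $\tau\ge\sigma$ if
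$\sigma=\ell-2r$. In the remaining case, $t\ge t_\circ$ on $[\sigma,\ell]$. There
\eqref{eq:geodesic} and \eqref{eq:size} give $\dot\psi\ge c(1-\psi^2)$, so
$\psi\ge\tanh(c(\tau-\sigma))$. Thus $t(\tau)\ge t(\sigma)+\tau-\sigma-C$, which
proves the claim.

The function $P\delta^2$ is even. By \eqref{eq:Pbound} and \eqref{eq:deltabound},
\[
 \int_{-\ell}^\ell e^{2\tau}P\delta^2\dtau
 \le2\int_0^\ell e^{2\tau}P\delta^2\dtau
 \le Ce^{2\sigma}P(\sigma+r)\delta_\sigma^2.
\]
Comparison with \eqref{eq:longlower} proves \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~B]
The identities were proved in Proposition~\ref{prop:identity}. Let $\mathcal I$ be
the left side of \eqref{eq:coercive}. By \eqref{eq:Flower} and
\eqref{eq:coercive},
\[
 \int_{-\ell}^\ell e^{2\tau}F\dtau
 \ge\frac14\mathcal I+\left(\frac c4-\frac Cm\right)
 \int_{-\ell}^\ell e^{2\tau}P\delta^2\dtau.
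\]
The constants depend only on $L$. Taking $m_0(L)\ge8C/c$ gives the inequality in
\eqref{eq:integral}.
\end{proof}

\end{document}
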